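\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lk}{\mathrm{lk}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Kbar}{\overline{\mathcal K}}
\newcommand{\Hbar}{\overline{\mathcal H^d}}

\begin{document}

\title{On stacked manifolds and their dual graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Datta and Murai that a connected homology manifold, with or without boundary, is stacked if and only if it arises from a stacked ball or sphere by handle additions. The proof glues the manifold together from its facets and shows that every gluing is automatically admissible. We also include a self-contained proof of their theorem that tight closed manifolds of dimension $d\geq 4$ with no homology in degrees $2,\dots,d-2$ are stacked.
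\end{abstract}

\maketitle

\noindent{\small {\em MSC 2020\,:} 57Q15, 05E45, 05C05.

\noindent{\em Keywords:} Stacked manifolds; Handle additions; Dual graphs; Tight triangulations.}

\section{Introduction}

Stacked spheres are the extremal objects of the lower bound theorem, and Murai and Nevo \cite{MN} carried the notion over to manifolds. The purpose of this paper is to give a short proof of the structure theorem for stacked manifolds.

A triangulated $d$-manifold with boundary is {\em stacked} if every face of dimension at most $d-2$ lies on the boundary. The boundary of such a manifold is called a {\em stacked closed manifold}.

Kalai \cite{Ka} showed that a connected closed manifold of dimension at least $4$ whose vertex links are stacked spheres belongs to Walkup's class \cite{Wa}, that is, it arises from a stacked sphere by handle additions. Datta and Murai \cite[Theorem 4.5 and Corollary 4.6]{DM} proved that, in every dimension $d\geq 2$, the connected stacked manifolds with boundary are exactly the complexes obtained from stacked balls by handle additions, and the closed ones are exactly the members of Walkup's class. Together with a theorem of Bagchi \cite{Bag}, this settled a problem of Novik and Swartz \cite{NS}. We reprove both statements, for homology manifolds over any field (Theorem \ref{theo:main} and Corollary \ref{cor:closed}).

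The proof in \cite{DM} cuts the manifold along one interior $(d-1)$-face at a time. It splits the vertex links by Alexander duality, shows by Poincar\'e--Lefschetz duality and induction on the dimension that the pieces are homology balls, and checks that the splittings are compatible. A further induction moves connected unions past handle additions. We avoid all these steps by starting from disjoint copies of the facets and only gluing. An Euler characteristic count shows that the facets through any vertex form a tree in the dual graph. Uniqueness of paths in these trees then forces every gluing to be admissible, in whatever order the gluings are made (Lemma \ref{lemma:unfold}). If the gluings along a spanning tree come first, they produce a stacked ball, and the others are handle additions. Besides the Euler--Poincar\'e formula, we need from topology only that two PL balls glued along a boundary facet form a PL ball.

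Two of the ingredients are known. Opening a manifold into a tree of simplices along a spanning tree of its dual graph is a standard device; see \cite{BZ}. The trees of facets through a vertex were used by Datta and Singh \cite{DS} and by Singh \cite{Si} to construct and to rule out tight triangulations. Moreover, particular manifolds are assembled from a stacked ball in \cite{BD1,DS}, with admissibility checked by hand. The step that we have not found in the literature is that admissibility is automatic.

The second theorem of \cite{DM} concerns tightness. A connected complex is {\em tight} over a field if the homology of each induced subcomplex injects into its own homology. Answering a question of Effenberger \cite{Ef}, Datta and Murai showed that a tight closed homology manifold of dimension $d\geq4$ with no homology in degrees $2,\dots,d-2$ is stacked. Their argument is already short, given two theorems of Kalai. We streamline it only modestly, and include a version that does not quote those theorems (Theorem \ref{theo:tight}).

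Section 2 fixes the terminology, and Section 3 describes the effect of one gluing. The structure theorem is proved in Section 4. Section 5 deals with tight triangulations.

\section{Preliminaries}

Complexes are finite simplicial complexes, and homology is taken over a fixed field $\FF$. We write $\overline\alpha$ for the complex of all subsets of $\alpha$, $\Delta[W]$ for the subcomplex of $\Delta$ induced on $W$, and $\lk_\Delta(\alpha)$ for the link of a face $\alpha$. A {\em ridge} of a pure $d$-dimensional complex is a face of dimension $d-1$. Two vertices are {\em neighbors} if they form an edge.

A {\em homology $d$-manifold} is a pure $d$-dimensional complex $\Delta$ in which the link of each non-empty face $\alpha$ either has the homology of $S^{d-|\alpha|}$ or is acyclic. The face is called {\em interior} in the first case and a {\em boundary face} in the second. Thus an interior ridge lies in two facets and a boundary ridge in one. If there are no boundary faces, $\Delta$ is {\em closed}; if it also has the homology of $S^d$, it is a {\em homology sphere}. Otherwise, the boundary faces and $\emptyset$ are required to form a closed homology $(d-1)$-manifold $\partial\Delta$. This covers the homology manifolds of \cite{DM}, and all the manifolds that we construct are PL. Stackedness is defined for homology manifolds as in the introduction.

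\begin{lemma}\label{lemma:balls}
Let $B_1$ and $B_2$ be stacked PL $n$-balls, $n\geq1$, with $B_1\cap B_2=\overline\rho$, where $\rho$ is a boundary ridge of both. Then $B_1\cup B_2$ is a stacked PL $n$-ball, and its boundary ridges are those of $B_1$ and $B_2$ other than $\rho$.
\end{lemma}

\begin{proof}
Two PL $n$-balls whose intersection is a PL $(n-1)$-ball in both boundaries have a PL $n$-ball as their union \cite[Corollary 3.16]{RS}. The boundary ridges are the ridges lying in just one facet, so they are as stated. A face of $B_i$ of dimension at most $n-2$ lies in at least two facets of the sphere $\partial B_i$. One of these differs from $\rho$, so the face stays on the boundary.
\end{proof}

For $d\geq2$, let $\Kbar(d)$ be the class of complexes whose vertex links are all stacked PL $(d-1)$-balls (cf.\ \cite{DS}). A member $\Gamma$ of $\Kbar(d)$ is a PL $d$-manifold with boundary, and $\lk_{\partial\Gamma}(v)=\partial\,\lk_\Gamma(v)$ for every vertex $v$. In particular, $\Gamma$ is stacked.

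\section{Handle additions}

Let $\Gamma$ be a homology manifold with boundary, and let $\sigma$ and $\tau$ be boundary ridges. A bijection $\psi:\sigma\to\tau$ is {\em admissible} if no $v\in\sigma$ has a common neighbor with $\psi(v)$. In this case $\Gamma^{\overline\psi}$ denotes the complex obtained by identifying each $v\in\sigma$ with $\psi(v)$. For connected $\Gamma$, this operation is a {\em simplicial handle addition}.

For a bijection $\psi:\sigma\to\tau$ between facets of a closed homology manifold $S$, admissibility is defined by the same condition. We then make the same identification and let $S^\psi$ be the complex generated by the images of the facets other than $\sigma$ and $\tau$. For connected $S$, this is a {\em combinatorial handle addition}.

\begin{definition}[\cite{DM,Wa}]
Let $d\geq2$. The class $\Hbar$ consists of the complexes obtained from stacked triangulations of the $d$-ball by zero or more simplicial handle additions. {\em Walkup's class} $\mathcal H^{d+1}$ consists of those obtained from stacked triangulations of the $d$-sphere by zero or more combinatorial handle additions.
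\end{definition}

The following lemma is the easy half of the theory; compare \cite[Lemma 3.2]{DM}.

\begin{lemma}\label{lemma:glue}
Let $\Gamma\in\Kbar(d)$, connected or not, and let $\psi:\sigma\to\tau$ be an admissible bijection between boundary ridges. Then $\Gamma^{\overline\psi}\in\Kbar(d)$ and $\partial(\Gamma^{\overline\psi})=(\partial\Gamma)^\psi$.
\end{lemma}

\begin{proof}
There is no edge $vw$ with $v\in\sigma$ and $w\in\tau$. Otherwise $v$ and $\psi(v)$ would have a common neighbor, namely $w$ if $w\neq\psi(v)$, and the third vertex of a triangle on $vw$ if $w=\psi(v)$. Since $|\sigma|\geq2$, it follows that $\sigma\cap\tau=\emptyset$, and that the identification map $q$ is injective on every face. By admissibility, $q$ is also injective on every vertex link.

Hence, for $x\notin\sigma\cup\tau$, the link of $q(x)$ is a copy of $\lk_\Gamma(x)$. For $v\in\sigma$, the link of $q(v)$ is the union of the images of $\lk_\Gamma(v)$ and $\lk_\Gamma(\psi(v))$. These two balls have no common vertex, the first avoids $\tau$, and the second avoids $\sigma$. So their images meet exactly in the simplex on $q(\sigma\setminus\{v\})$, which is a boundary ridge of both. By Lemma \ref{lemma:balls} the union is a stacked PL ball. The description of its boundary in that lemma shows that $\sigma$ and $\tau$ are the only boundary ridges of $\Gamma$ that become interior.
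\end{proof}

\section{The characterization of stacked manifolds}

Throughout this section $d\geq2$. The {\em dual graph} $\Lambda$ of a homology $d$-manifold $\Delta$ has the facets as its nodes, two of them being adjacent if they share a ridge. For a face $\alpha$, let $\Lambda_\alpha$ be the subgraph induced on the facets containing $\alpha$. Its edges correspond to the interior ridges containing $\alpha$.

\begin{lemma}\label{lemma:tree}
Let $\Delta$ be a connected homology $d$-manifold.
\begin{enumerate}[{\rm (i)}]
\item The graph $\Lambda_\alpha$ is connected for every face $\alpha$, including $\alpha=\emptyset$.
\item If $\Delta$ is a stacked manifold with boundary, then $\Lambda_v$ is a tree for every vertex $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is standard, by downward induction on $|\alpha|$. It is clear for $|\alpha|\geq d$. For $|\alpha|<d$, the link of $\alpha$ is connected. The connected graphs $\Lambda_{\alpha\cup\{u\}}$, with $u$ a vertex of this link, cover the nodes of $\Lambda_\alpha$, and those for $u$ and $u'$ share a node whenever $uu'$ is an edge of the link.

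(ii) Let $\widetilde\chi$ denote the reduced Euler characteristic. Summing over the faces that contain $v$, we get
\[
\sum_{\alpha\ni v}\widetilde\chi(\lk_\Delta(\alpha))
=\sum_{\gamma\ni v}\ \sum_{\alpha\,:\,v\in\alpha\subseteq\gamma}(-1)^{|\gamma\setminus\alpha|-1}=-1,
\]
because the inner sum vanishes unless $\gamma=\{v\}$. On the left, a facet contributes $-1$, an interior ridge contributes $1$, and a boundary face contributes $0$. As $\Delta$ is stacked, there are no other faces. So the connected graph $\Lambda_v$ has one edge fewer than it has nodes.
\end{proof}

Now let $\Delta$ be a connected stacked homology $d$-manifold with boundary, and list the edges of $\Lambda$ in any order $e_1,\dots,e_m$. We define the complex in which only the first $i$ gluings have been made.

\begin{definition}\label{def:unfold}
Let $0\leq i\leq m$. Among the pairs $(v,F)$, with $F$ a facet of $\Delta$ and $v\in F$, declare $(v,F)$ and $(v,F')$ equivalent if the path from $F$ to $F'$ in the tree $\Lambda_v$ uses only edges from $e_1,\dots,e_i$. Write $[v,F]_i$ for the class of $(v,F)$. Let $\Delta_i$ be the complex whose facets are the sets $\{[v,F]_i: v\in F\}$, one {\em copy} for each facet $F$ of $\Delta$.
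\end{definition}

Thus $\Delta_0$ is a disjoint union of $d$-simplices, and $[v,F]_m\mapsto v$ identifies $\Delta_m$ with $\Delta$.

\begin{lemma}\label{lemma:unfold}
Every $\Delta_i$ belongs to $\Kbar(d)$, and for $i<m$ we have $\Delta_{i+1}=\Delta_i^{\overline\psi}$ for an admissible bijection $\psi$ between boundary ridges of $\Delta_i$.
\end{lemma}

\begin{proof}
Clearly $\Delta_0\in\Kbar(d)$. Suppose that $\Delta_i\in\Kbar(d)$ with $i<m$, and drop the subscript $i$ from the classes. Let $e_{i+1}$ join $F$ and $F'$, and put $\rho=F\cap F'$. This edge lies in $\Lambda_v$ exactly when $v\in\rho$. So $\Delta_{i+1}$ is obtained from $\Delta_i$ by identifying
\[
\sigma=\{[v,F]:v\in\rho\}\quad\text{with}\quad\tau=\{[v,F']:v\in\rho\}
\]
through the bijection $\psi([v,F])=[v,F']$. For $v\in\rho$, the path from $F$ to $F'$ in $\Lambda_v$ is the edge $e_{i+1}$, and so
\begin{equation}\label{eq:distinct}
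[v,F]\neq[v,F'].
\end{equation}
Since only $F$ and $F'$ contain $\rho$, only their copies can contain $\sigma$, and \eqref{eq:distinct} excludes the copy of $F'$. Hence $\sigma$ is a boundary ridge, and likewise so is $\tau$.

Suppose that $[v,F]$ and $[v,F']$ have a common neighbor for some $v\in\rho$. Then there are a vertex $w\neq v$ and facets $A,A'$ of $\Delta$, both containing $v$ and $w$, such that
\[
[v,A]=[v,F],\qquad [v,A']=[v,F'],\qquad [w,A]=[w,A'].
\]
Take a path $P$ from $A$ to $A'$ in the connected graph $\Lambda_{\{v,w\}}$. It is the path from $A$ to $A'$ in the tree $\Lambda_w$, so by the third equality it uses only edges from $e_1,\dots,e_i$. But $P$ also lies in $\Lambda_v$. Therefore $[v,A]=[v,A']$, contrary to \eqref{eq:distinct}. So $\psi$ is admissible, and $\Delta_{i+1}\in\Kbar(d)$ by Lemma \ref{lemma:glue}.
\end{proof}

\begin{theorem}[Datta--Murai]\label{theo:main}
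A connected homology $d$-manifold with boundary, $d\geq2$, is stacked if and only if it belongs to $\Hbar$.
\end{theorem}

\begin{proof}
Let $\Delta$ be stacked. Starting from one node of $\Lambda$, grow a spanning tree by edges $e_1,\dots,e_t$, each reaching a new node, and list the remaining edges afterwards. By Lemma \ref{lemma:unfold}, each of the first $t$ gluings attaches a so far isolated simplex, along a boundary ridge, to the part already assembled. So $\Delta_t$ is a stacked ball by Lemma \ref{lemma:balls}. From then on the complex is connected, so each later gluing is a simplicial handle addition. Hence $\Delta=\Delta_m\in\Hbar$.

Conversely, a stacked triangulation of the $d$-ball belongs to $\Kbar(d)$, by the case $i=m$ of Lemma \ref{lemma:unfold}. Lemma \ref{lemma:glue} then gives $\Hbar\subseteq\Kbar(d)$, and the members of $\Kbar(d)$ are stacked.
\end{proof}

\begin{corollary}[Datta--Murai]\label{cor:closed}
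A connected closed homology $d$-manifold, $d\geq2$, is stacked if and only if it belongs to $\mathcal H^{d+1}$.
\end{corollary}

\begin{proof}
Let $\Delta=\partial M$ be connected, where $M$ is a stacked homology $(d+1)$-manifold. Since $d+1\geq3$, the complexes $M$ and $\Delta$ have the same vertices and edges. So $M$ is connected, and a bijection $\psi$ between facets of $\Delta$ is admissible for $\Delta$ if and only if it is admissible for $M$. Also, $M\in\Kbar(d+1)$ by Lemma \ref{lemma:unfold}. For admissible $\psi$, Lemma \ref{lemma:glue} now shows that $M^{\overline\psi}$ is stacked and has boundary $\Delta^\psi$.

Thus combinatorial handle additions preserve stackedness, which is the `if' part. For the `only if' part, build $M$ from a stacked ball by Theorem \ref{theo:main} and take the boundary at each stage.
\end{proof}

\begin{remark}
The proof gives slightly more than the statement. The initial ball is grown from a single simplex by attaching one simplex at a time. Its dual graph can be any prescribed spanning tree of $\Lambda$, and the handles, one for each remaining edge of $\Lambda$, can be added in any order.
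\end{remark}

\section{Stackedness of tight triangulations}

A {\em clique} of a complex $L$ is a set of pairwise neighboring vertices, and $K(L)$ denotes the complex of all cliques. A graph is {\em chordal} if its only induced cycles are triangles. We use Dirac's theorem \cite{Di} that every non-empty finite chordal graph has a vertex whose neighbors form a clique. The next lemma is known: it combines \cite[Theorem 8.5]{Ka} with \cite[Lemma 3]{BD1}.

\begin{lemma}\label{lemma:chordal}
Let $L$ be a homology $n$-sphere, $n\geq3$. Suppose that its graph is chordal and that every clique with at most $n$ vertices is a face. Then $K(L)$ is a stacked PL $(n+1)$-ball with boundary $L$.
\end{lemma}

\begin{proof}
We use induction on the size of the vertex set $V$. Choose a vertex $u$ whose set $N$ of neighbors is a clique, and put $Q=N\cup\{u\}$. Take $\gamma\subseteq Q$ with $u\in\gamma$ and $|\gamma|=n-2$. Then $\lk_L(\gamma)$ is a homology $2$-sphere whose graph is the complete graph on $Q\setminus\gamma$. If it has $k$ vertices, Euler's formula gives $\binom k2=3k-6$. As a $2$-sphere has more than three vertices, $k=4$. So $|N|=n+1$, and the homology $(n-1)$-sphere $\lk_L(u)$ must be $\partial\overline N$.

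If $N\in L$, then $L$ contains $\partial\overline Q$. By Lemma \ref{lemma:tree}(i) the two are equal, and $K(L)=\overline Q$. Otherwise, $L$ arises from $L'=L[V\setminus\{u\}]\cup\{N\}$ by subdividing the facet $N$. So $L'$ is a homology $n$-sphere, and it inherits both hypotheses. Now $K(L)=K(L')\cup\overline Q$ and $K(L')\cap\overline Q=\overline N$, so the induction hypothesis and Lemma \ref{lemma:balls} finish the proof.
\end{proof}

The exact sequence below is used in degree one in \cite[Theorem 5.3]{DM}; we use it in all degrees at once. The complex $M$ comes from \cite{BD2,MN}.

\begin{theorem}[Datta--Murai]\label{theo:tight}
Let $\Delta$ be a tight closed homology $d$-manifold, $d\geq4$, with $\widetilde H_i(\Delta)=0$ for $2\leq i\leq d-2$. Then all vertex links of $\Delta$ are stacked spheres, and $\Delta$ is stacked.
\end{theorem}

\begin{proof}
Let $L=\lk_\Delta(v)$ for a vertex $v$, and let $W$ be a set of vertices of $L$. The complex $\Delta[W\cup\{v\}]$ is the union of $\Delta[W]$ and the cone over $L[W]$, which meet in $L[W]$. So there is an exact sequence
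\[
\widetilde H_{i+1}(\Delta[W\cup\{v\}])\to\widetilde H_i(L[W])\to\widetilde H_i(\Delta[W])\to\widetilde H_i(\Delta[W\cup\{v\}]).
\]
By tightness, the last map is injective and the first group embeds in $\widetilde H_{i+1}(\Delta)$. Hence $\widetilde H_i(L[W])=0$ for $1\leq i\leq d-3$. This rules out an induced cycle of length at least $4$ in the graph of $L$. It also rules out a minimal non-face $W$ with $3\leq|W|\leq d-1$, for which $L[W]$ would be a sphere of dimension $|W|-2$. By Lemma \ref{lemma:chordal}, $K(L)$ is a stacked PL $d$-ball with boundary $L$.

Let $M$ consist of the vertex sets all of whose subsets of size at most $3$ are faces of $\Delta$. A set lies in $\lk_M(v)$ if and only if it is a clique of $L$ whose $3$-subsets are faces of $\Delta$. The last condition is automatic, since cliques of size $3$ are faces of $L$. So $\lk_M(v)=K(L)$. As this holds for every $v$, we have $M\in\Kbar(d+1)$ and $\partial M=\Delta$.
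\end{proof}

\end{document}
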